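\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\begin{document}
\title{A Classification of Realized Cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fukasawa and Matsushita (2021) showed that the complete Bell polynomials have Neuberger's aggregation property with the conditional cumulant processes. We determine all model-free statistics with this property that are continuous functions of the increments of finitely many continuous, shift-equivariant functionals of a conditional law. Up to a telescoping term, they are indexed by the exponential polynomials with real exponents. The monomials give the realized cumulants, and another family extends Neuberger's geometric variance and skewness to every order. We deduce that the realized cumulants are unique at every order and use the smallest possible number of processes. For states with open range we also remove equivariance, and the solutions are then given by commutative algebras with an invariant bilinear form.
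\end{abstract}

\maketitle

\section{Introduction}
The expected sum of the squared increments of a square-integrable martingale does not depend on the sampling times. Neuberger~\cite{N} turned this fact into a definition. A function $g$ on $\R^k$ has the aggregation property with an adapted process $\X=\{\X_t\}_{t\in[0,T]}$ if
\begin{equation}\label{AP}
E[g(\X_u-\X_s)|\F_s]=E[g(\X_t-\X_s)|\F_s]+E[g(\X_u-\X_t)|\F_s]
\end{equation}
whenever $s\le t\le u$. The sum of $g(\X_{t_j}-\X_{t_{j-1}})$ over any partition of $[0,T]$ then estimates $E[g(\X_T-\X_0)]$ without bias. Neuberger found a realized skewness of this kind, and Bae and Lee~\cite{BL} a realized kurtosis. Fukasawa and Matsushita~\cite{FM} reached all orders. If $X^{(j)}$ is the $j$th conditional cumulant process of $X\in L^{n+1}$ and $B_{n+1}$ is the complete Bell polynomial, their theorem states that
\begin{equation}\label{FM}
g_n(y_1,\dots,y_n)=B_{n+1}(y_1,\dots,y_n,0),\qquad \X=(X^{(1)},\dots,X^{(n)})
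\end{equation}
satisfy (\ref{AP}), and that the resulting statistic estimates the $(n+1)$-th cumulant.

Bae~\cite{B} extended (\ref{FM}) to joint cumulants, and Friz et al.~\cite{FHT} gave multivariate and non-commutative forms of the associated cumulant recursion. Complete lists of solutions of (\ref{AP}) are available for some particular choices of $\X$. The analytic solutions for the state in (\ref{FM}) were found for $n\le3$ in \cite{N,BL}. Neuberger also treated the geometric case of a log price and one generalized variance process, and Bae~\cite{B} showed that lower-order geometric moments do not yield a realized fourth moment. Alexander and Rauch~\cite{AR1} derived a system of partial differential equations for $g$ and solved it when $\X$ consists of martingales and their logarithms. Payoffs that depend on the levels of $\X$, and not only on its increments, form a much larger class, described by Bondarenko~\cite{Bo} and in \cite{AR2}.

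In this paper both $g$ and $\X$ are unknown. Let $\mu_t$ be the conditional law of a random vector $X$ in $\R^d$ given $\F_t$, and let $\X_t=\Phi(\mu_t)$. We ask which pairs $(\Phi,g)$ satisfy (\ref{AP}) in every model. Apart from continuity, we assume only that adding a constant $c$ to $X$ adds a linear function of $c$ to $\X$. If $X$ is a log price, this makes the increments of $\X$ independent of the currency unit. The states in (\ref{FM}) and in both of Neuberger's cases are of this type.

To describe the answer, write $K_\mu(z)=\log\int e^{z\cdot x}\mu(\mathrm dx)$. For a finite sum $\psi(x)=\sum c_{\theta,\alpha}x^\alpha e^{\theta\cdot x}$ with $\theta\in\R^d$, put
\[
G_\psi(\mu,\nu)=\sum c_{\theta,\alpha}\,\partial^\alpha\big(e^{K_\nu-K_\mu}-1-(K_\nu-K_\mu)\big)(\theta).
\]
Our main result, Theorem~\ref{main}, is that (\ref{AP}) holds in every finite model if and only if
\[
g(\Phi(\nu)-\Phi(\mu))=G_\psi(\mu,\nu)+h(\nu)-h(\mu)
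\]
for some $\psi$ and $h$. Every $\psi$ occurs, and we find the smallest dimension $k$ in which it does. The components of $\Phi$ need not be smooth, functionally independent, or related to moments in any way. The choice $\psi(x)=x^{n+1}$ gives (\ref{FM}), while $\psi''(x)=n(n+1)x^{n-1}e^x$ extends Neuberger's geometric statistics to all orders.

Two converses to the theorem of \cite{FM} follow. First, for every $n$, the Borel solutions for the state in (\ref{FM}) are exactly the linear combinations of $y_1,\dots,y_n,g_1,\dots,g_n$. Second, if we let the state vary among differentiable equivariant ones and exclude a linear term from $g$, then (\ref{FM}) remains the only statistic realizing the $(n+1)$-th cumulant, and fewer than $n$ processes never suffice. In the same class, no central moment of order four or more can be realized. Cumulants have also been characterized by their additivity under convolution; see Mattner~\cite{M} and de la Cerda~\cite{C}. Here additivity is part of the conclusion.

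Section~2 collects the facts we need about exponential polynomials. We construct the statistics in Section~3 and prove the classification in Section~4. Section~5 solves (\ref{AP}) without equivariance, for states with open connected range that are functions of a finite-dimensional martingale. The two converses are proved in Section~6.

\section{The exponential polynomials}
In this section we set up a small functional calculus. Let $\PP$ be the set of finitely supported probability measures on $\R^d$. For $\mu\in\PP$ write
\[
m_\mu(z)=\int e^{z\cdot x}\mu(\mathrm dx),\qquad K_\mu=\log m_\mu,\qquad T_\mu\varphi(x)=\int\varphi(x+y)\mu(\mathrm dy).
\]

\begin{definition}
Let $\EE$ be the real linear span of the functions $x^\alpha e^{\theta\cdot x}$, where $\theta\in\R^d$ and $\alpha$ is a multi-index. The \emph{exponents} of $\psi=\sum c_{\theta,\alpha}x^\alpha e^{\theta\cdot x}$ are the $\theta$ that occur with a nonzero coefficient, and its \emph{order} is the largest $|\alpha|$ that occurs. For $F=F(z)$ smooth near the exponents, put
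\[
\langle\psi,F\rangle=\sum c_{\theta,\alpha}\,\partial^\alpha F(\theta).
\]
Further, let $\EE_0=\{\psi\in\EE:\psi(0)=0,\ \nabla\psi(0)=0\}$ and
\[
V_\psi=\operatorname{span}\{1,\ \partial^\alpha\psi:|\alpha|\ge1\},\qquad r(\psi)=\dim V_\psi-1.
\]
\end{definition}

We have $\psi(x)=\langle\psi,e^{z\cdot x}\rangle$. Differentiating in $x$ gives
\begin{equation}\label{poly}
p(\partial)\psi(x)=\langle\psi,p(z)e^{z\cdot x}\rangle
\end{equation}
for every polynomial $p$. Accordingly we define $F(\partial)\psi(x)=\langle\psi,F(z)e^{z\cdot x}\rangle$. Note that $m_\mu(\partial)=T_\mu$ on $\EE$.

\begin{lemma}\label{calc}
Let $W\subset\EE$ be a finite-dimensional space that contains $1$ and is closed under differentiation. Let $F$ and $Q$ be smooth near the exponents of its elements. Then $F(\partial)=p(\partial)$ on $W$ for a polynomial $p$ with $p(0)=F(0)$. Moreover $(FQ)(\partial)=F(\partial)Q(\partial)$ on $W$, and $\langle\varphi,FQ\rangle=\langle Q(\partial)\varphi,F\rangle$ for $\varphi\in W$.
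\end{lemma}
\begin{proof}
The operator $F(\partial)$ on $W$ depends only on the derivatives of $F$ up to a fixed order at finitely many points, one of which is $0$. By Hermite interpolation, we may therefore replace $F$ and $Q$ by polynomials. The product rule then follows from (\ref{poly}), and the last identity is its value at $x=0$.
\end{proof}

\begin{proposition}\label{factor}
Let $\psi\in\EE_0$, let $1,\varphi_1,\dots,\varphi_r$ be a basis of $V_\psi$, and put $J_\psi F=(\langle\varphi_i,F\rangle)_{i=1}^r$. There is an analytic function $g_\psi$ on $\R^r$, with $g_\psi(y)=O(|y|^2)$ as $y\to0$, such that
\[
\langle\psi,e^F-1-F\rangle=g_\psi(J_\psi F)
\]
for every $F$ that is smooth near $0$ and near the exponents of $\psi$ and has $F(0)=0$.
\end{proposition}
\begin{proof}
Suppose that two such functions satisfy $J_\psi F=J_\psi\tilde F$, and let $H=F-\tilde F$. Then $\langle\varphi,H\rangle=0$ for all $\varphi\in V_\psi$. We have
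\[
(e^F-F)-(e^{\tilde F}-\tilde F)=HQ,\qquad Q=\int_0^1(e^{\tilde F+sH}-1)\,\mathrm ds.
\]
Since $Q(0)=0$, Lemma~\ref{calc} with $W=V_\psi+\R\psi$ gives $Q(\partial)\psi\in V_\psi$ and $\langle\psi,HQ\rangle=\langle Q(\partial)\psi,H\rangle=0$. So $\langle\psi,e^F-1-F\rangle$ depends only on $J_\psi F$.

By (\ref{poly}), $\langle\varphi,z^\alpha\rangle=\partial^\alpha\varphi(0)$. As no nontrivial combination of the $\varphi_i$ is constant, $J_\psi$ maps the polynomials vanishing at $0$ onto $\R^r$. Take a linear right inverse $y\mapsto p_y$ and set $g_\psi(y)=\langle\psi,e^{p_y}-1-p_y\rangle$.
\end{proof}

We also use the following classical theorem.

\begin{proposition}[Anselone and Korevaar~\cite{AK}]\label{AK}
Let $W$ be a finite-dimensional translation-invariant space of continuous real functions on $\R^d$. Then every element of $W$ is a finite sum $\sum p_\theta(x)e^{\theta\cdot x}$ with $\theta\in\mathbb C^d$ and complex polynomials $p_\theta$.
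\end{proposition}

A finite-dimensional function space is closed under pointwise limits, so such a $W$ is closed under differentiation. Applying a suitable differential operator, we see that $e^{\theta\cdot x}$ lies in the complexification of $W$ whenever $p_\theta\ne0$ for some element of $W$.

\section{The realized Esscher cumulants}
We now attach a statistic to each $\psi\in\EE_0$. Define
\begin{equation}\label{defs}
\begin{gathered}
\kappa_\psi(\mu)=\langle\psi,K_\mu\rangle,\qquad \Phi_\psi(\mu)=J_\psi K_\mu\in\R^{r(\psi)},\\
G_\psi(\mu,\nu)=\langle\psi,e^{K_\nu-K_\mu}-1-(K_\nu-K_\mu)\rangle=g_\psi(\Phi_\psi(\nu)-\Phi_\psi(\mu)).
\end{gathered}
\end{equation}
For $\alpha\neq0$, the number $\partial^\alpha K_\mu(\theta)$ is a cumulant of the Esscher transform $e^{\theta\cdot x}\mu(\mathrm dx)/m_\mu(\theta)$. Note also that $\kappa_\psi(\delta_x)=x\cdot\nabla\psi(0)=0$.

Let $q$ be the maximum of $1$ and the order of $\psi$. We call $X$ \emph{$\psi$-integrable} if $X\in L^q$ and $E[e^{z\cdot X}]<\infty$ for $z$ near each nonzero exponent of $\psi$. The definitions (\ref{defs}) extend to the laws of such variables if, near $z=0$, we read $m_\mu(z)$ as the polynomial $\sum_{|\alpha|\le q}(z^\alpha/\alpha!)\int x^\alpha\mu(\mathrm dx)$.

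\begin{theorem}\label{direct}
Let $\psi\in\EE_0$, let $X$ be $\psi$-integrable on an arbitrary filtered probability space, and let $\mu_t$ be a regular conditional law of $X$ given $\F_t$. For $t\le u$, the variables $\kappa_\psi(\mu_t)$ and $G_\psi(\mu_t,\mu_u)$ are integrable, and
\begin{equation}\label{unbiased}
E[G_\psi(\mu_t,\mu_u)|\F_t]=\kappa_\psi(\mu_t)-E[\kappa_\psi(\mu_u)|\F_t].
\end{equation}
Consequently $g_\psi$ satisfies (\ref{AP}) with $\X_t=\Phi_\psi(\mu_t)$.
\end{theorem}
\begin{proof}
Write $m_t=m_{\mu_t}$ and $K_t=K_{\mu_t}$. Fix an exponent $\theta$ and put
\[
\rho_t=E[|X|^qe^{\theta\cdot X}|\F_t]/m_t(\theta).
\]
We first show that $K_t(\theta)$ and $\rho_t$ are integrable. This is immediate for $\theta=0$. For $\theta\ne0$, Jensen's inequality gives $\theta\cdot E[X|\F_t]\le K_t(\theta)\le\log^+m_t(\theta)$, so $K_t(\theta)\in L^q$. Let $z_1,\dots,z_{2d}$ be the points $\theta\pm\varepsilon e_i$, with $\varepsilon>0$ so small that $E[e^{z_j\cdot X}]<\infty$. We have $e^{\varepsilon|x|_\infty}\le\sum_je^{(z_j-\theta)\cdot x}$, and $y\mapsto\log^q(e^q+y)$ is increasing and concave on $[0,\infty)$. Jensen's inequality for the Esscher transform of $\mu_t$ thus gives
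\[
\rho_t\le C\log^q\Big(e^q+\sum_j\frac{m_t(z_j)}{m_t(\theta)}\Big)\le C'\Big(1+|K_t(\theta)|+\sum_j\log^+m_t(z_j)\Big)^q\in L^1.
\]

For $|\gamma|\le q$, H\"older's inequality gives
\[
\frac{|\partial^\gamma m_t(\theta)|}{m_t(\theta)}\le\frac{E[\,|\partial^\gamma m_u(\theta)|\,|\F_t]}{m_t(\theta)}\le\rho_t^{|\gamma|/q}.
\]
For $1\le|\alpha|\le q$, both $\partial^\alpha K_t(\theta)$ and $m_t(\theta)\,\partial^\alpha(1/m_t)(\theta)$ are linear combinations of products $\prod_i(\partial^{\gamma_i}m_t(\theta)/m_t(\theta))$ with $\sum_i\gamma_i=\alpha$. They are therefore bounded by $C\rho_t^{|\alpha|/q}$. Hence $\kappa_\psi(\mu_t)$ is integrable, and so is each term of
\[
\partial^\alpha(m_u/m_t)(\theta)=\sum_{\gamma\le\alpha}\binom{\alpha}{\gamma}\partial^\gamma m_u(\theta)\,\partial^{\alpha-\gamma}(1/m_t)(\theta),\qquad|\alpha|\le q.
\]
Since $\partial^\gamma m_t(\theta)$ is a martingale, we obtain $E[\langle\psi,m_u/m_t\rangle|\F_t]=\langle\psi,1\rangle$. This is (\ref{unbiased}), and (\ref{AP}) follows by the tower property.
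\end{proof}

When $X$ is $\F_T$-measurable, $\kappa_\psi(\mu_T)=0$. So $\sum_jG_\psi(\mu_{t_{j-1}},\mu_{t_j})$ has conditional mean $\kappa_\psi(\mu_0)$ given $\F_0$, for every partition of $[0,T]$. For polynomial $\psi$ this is the identity of \cite{FM,B}, and $e^F-1-F$ is the jump term of the commutative recursion in \cite{FHT}.

\begin{example}\label{basis}
Let $d=1$. Since $\psi\mapsto\psi''$ is a bijection from $\EE_0$ to $\EE$, the functions
\[
\psi_{n,\theta}(x)=n(n+1)\int_0^x(x-y)y^{n-1}e^{\theta y}\,\mathrm dy,\qquad n\ge1,\ \theta\in\R,
\]
form a basis of $\EE_0$. They satisfy $\psi_{n,\theta}(x)\sim x^{n+1}$ as $x\to0$ and $r(\psi_{n,\theta})=n$. Moreover
\[
\kappa_{\psi_{n,\theta}}(\mu)=n(n+1)\int_0^1(1-s)s^{n-1}K_\mu^{(n+1)}(\theta s)\,\mathrm ds,
\]
which is an average of $(n+1)$-th cumulants of Esscher transforms. Indeed, the identity holds with $e^{zx}$ in place of $K_\mu(z)$, hence with any polynomial, and hence with any smooth function.

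For $\theta=0$ we have $\psi_{n,0}(x)=x^{n+1}$, and Theorem~\ref{direct} is the theorem of \cite{FM} under the same assumption $X\in L^{n+1}$. For $\theta=1$, let $X$ be a terminal log price and let $y_j$ be the increment of $K^{(j)}_{\mu_t}(1)$, so that $y_0$ is the log return. For $n=1,2,3$, the statistic $G_{\psi_{n,1}}$ equals
\begin{gather*}
2(e^{y_0}-1-y_0),\qquad 6y_1(e^{y_0}-1)-12(e^{y_0}-1-y_0),\\
12y_1^2e^{y_0}+(12y_2-48y_1)(e^{y_0}-1)+72(e^{y_0}-1-y_0).
\end{gather*}
The first two are Neuberger's geometric variance and third moment. The last is their fourth-order successor. It estimates a cumulant-type quantity, whereas the negative result of \cite{B} concerns a moment.
\end{example}

\section{The classification of the aggregating pairs}
This section shows that the statistics above exhaust the solutions. For a finite set $A\subset\R^d$, let $\PP(A)$ be the simplex of probability measures on $A$.

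\begin{definition}
A \emph{state} is a map $\Phi:\PP\to\R^k$ that is continuous on each $\PP(A)$. It is \emph{equivariant} if there is a matrix $\Lambda$ with
\[
\Phi(\mu*\delta_c)=\Phi(\mu)+\Lambda c,\qquad\mu\in\PP,\ c\in\R^d.
\]
For $g:\R^k\to\R$, the pair $(\Phi,g)$ is \emph{aggregating} if (\ref{AP}) holds with $\X_t=\Phi(\mu_t)$ for every random vector $X$ on every finite filtered probability space.
\end{definition}

Only three dates enter (\ref{AP}), so it makes no difference whether $X$ is required to be $\F_T$-measurable.

\begin{example}
Each $\Phi_\psi$ is an equivariant state, because $K_{\mu*\delta_c}(z)=K_\mu(z)+z\cdot c$. For $d=1$, so is
\[
\Phi(\mu)=\Big(b(\mu),\ \int\phi_2(x-b(\mu))\mu(\mathrm dx),\ \dots,\ \int\phi_k(x-b(\mu))\mu(\mathrm dx)\Big),
\]
where the $\phi_i$ are arbitrary continuous functions and $b(\mu)$ is the mean or $K_\mu(1)$. These are Neuberger's arithmetic and geometric settings with any number of generalized moment processes. They include normalized option prices at fixed moneyness.
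\end{example}

The next lemma is a regularity-free form of the mechanism behind the descriptions of level-dependent payoffs in \cite{Bo,AR2}.

\begin{lemma}\label{affine}
Let $U$ be a finite-dimensional convex set, open in its affine hull. Suppose that $f:U\times U\to\R$ satisfies
\[
E[f(M_0,M_2)]=E[f(M_0,M_1)]+E[f(M_1,M_2)]
\]
for every $U$-valued martingale $(M_0,M_1,M_2)$ on a finite probability space. Then for every $\xi\in U$ and every convex combination $\eta=\sum p_i\eta_i$ of points of $U$,
\begin{equation}\label{jensen}
\sum p_if(\xi,\eta_i)-f(\xi,\eta)=\sum p_if(\eta,\eta_i).
\end{equation}
In particular, $f(\xi,\cdot)-f(\xi',\cdot)$ is affine for all $\xi,\xi'\in U$.
\end{lemma}
\begin{proof}
Constant martingales show that $f$ vanishes on the diagonal. Write $\xi=\varepsilon\eta+(1-\varepsilon)\eta'$ with $\eta'\in U$ and $0<\varepsilon<1$. Start the martingale at $\xi$. With probability $1-\varepsilon$, let it move to $\eta'$ and stay there. Otherwise let it move to $\eta$, and then to $\eta_i$ with probability $p_i$. The terms containing $\eta'$ cancel from the assumed identity, and division by $\varepsilon$ gives (\ref{jensen}). The right side of (\ref{jensen}) does not involve $\xi$, which gives the last assertion.
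\end{proof}

\begin{theorem}\label{main}
Let $\Phi:\PP\to\R^k$ be an equivariant state and let $g:\R^k\to\R$ be continuous. Then $(\Phi,g)$ is aggregating if and only if there are $\psi\in\EE_0$ and $h:\PP\to\R$ such that
\begin{equation}\label{rep}
g(\Phi(\nu)-\Phi(\mu))=G_\psi(\mu,\nu)+h(\nu)-h(\mu),\qquad\mu,\nu\in\PP.
\end{equation}
In that case the following hold.
\begin{enumerate}
\item[(a)] The function $\psi$ is unique.
\item[(b)] The vector $\Phi(\mu)$ determines $\int\varphi\,\mathrm d\mu$ for all $\varphi\in V_\psi$, and $k\ge r(\psi)$. For every $\psi\in\EE_0$, the pair $(\Phi_\psi,g_\psi)$ attains this bound, with $h=0$.
\item[(c)] Suppose that $g$ is differentiable at $0$ and that $\Phi$ is differentiable along segments, that is, $s\mapsto\Phi((1-s)\mu+s\nu)$ is differentiable on $(0,1)$ for all $\mu,\nu\in\PP$. Then $h-\nabla g(0)\cdot\Phi$ is constant.
\end{enumerate}
\end{theorem}
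\begin{proof}
Sufficiency follows from Theorem~\ref{direct}. For necessity, put
\[
f(\mu,\nu)=g(\Phi(\nu)-\Phi(\mu)),\quad S_\mu(x)=f(\mu,\delta_x),\quad a(\mu)=\int S_\mu\,\mathrm d\mu,\quad\chi=S_{\delta_0}.
\]
By equivariance, each $S_\mu$ is continuous and
\begin{equation}\label{shift}
S_{\mu*\delta_c}(x+c)=S_\mu(x),\qquad a(\mu*\delta_c)=a(\mu),\qquad f(\mu,\mu*\delta_c)=g(\Lambda c)=\chi(c).
\end{equation}
Also $\chi(0)=g(0)=0$, by (\ref{AP}) with $s=t=u$.

\emph{Step 1: a convolution equation.} Every $\PP(A)$-valued martingale $(M_0,M_1,M_2)$ on a finite space consists of conditional laws: enlarge the space and draw $X$ from $M_2$. Hence Lemma~\ref{affine} applies to $f$ on the relative interior of $\PP(A)$. By continuity, (\ref{jensen}) extends to all of $\PP(A)$. Taking the $\eta_i$ to be point masses, and noting that $A$ is arbitrary, we get
\begin{equation}\label{score}
f(\mu,\nu)=\int S_\mu\,\mathrm d\nu-a(\nu),\qquad\mu,\nu\in\PP.
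\end{equation}
With $\nu=\mu*\delta_c$, this and (\ref{shift}) give
\begin{equation}\label{conv}
T_\mu S_\mu=\chi+a(\mu).
\end{equation}

\emph{Step 2: finite dimension.} Let $V$ be the span of $1$ and all differences $S_\mu-S_{\mu'}$. By (\ref{score}),
\[
\int(S_\mu-S_{\mu'})\,\mathrm d\nu=g(\Phi(\nu)-\Phi(\mu))-g(\Phi(\nu)-\Phi(\mu')).
\]
So $\Phi(\nu)$ determines $\int\varphi\,\mathrm d\nu$ for every $\varphi\in V$. Suppose that $V$ contains $k+2$ linearly independent functions $\varphi_i$. Then there is a set $A$ of $k+2$ points $x_j$ with $\det(\varphi_i(x_j))\ne0$, and $\Phi$ is a continuous injection of the $(k+1)$-dimensional simplex $\PP(A)$ into $\R^k$. This contradicts Brouwer's invariance of domain. Therefore
\begin{equation}\label{dim}
\dim V\le k+1.
\end{equation}
The space $V'=V+\R\chi$ contains every $S_\mu$. Both $V$ and $V'$ are translation invariant by (\ref{shift}). Let $W\subset V'$ be the span of $1$ and the translates of $\chi$. Each $T_\mu$ is a combination of translations, so it preserves $V'$ and $W$.

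\emph{Step 3: invertibility.} Fix $\mu$ and let $\mu^\varepsilon=(1-\varepsilon)\mu+\varepsilon\delta_0$. The determinant of $T_{\mu^\varepsilon}$ on $V'$ is a polynomial in $\varepsilon$ that equals $1$ at $\varepsilon=1$. For all but finitely many $\varepsilon$, the operator $T_{\mu^\varepsilon}$ is thus injective on $V'$ and maps $W$ onto $W$, and then (\ref{conv}) gives $S_{\mu^\varepsilon}\in W$. As $S_{\mu^\varepsilon}\to S_\mu$ pointwise when $\varepsilon\to0$, we get $S_\mu\in W$. Now $T_\mu W$ is translation invariant and contains $1$ and, by (\ref{conv}), $\chi$. So $T_\mu W=W$. We conclude that $T_\mu$ is invertible on $W$ for \emph{every} $\mu\in\PP$.

\emph{Step 4: real exponents.} Apply Proposition~\ref{AK} to $W$. If $\theta\in\mathbb C^d$ occurs in an element of $W$, then $e^{\theta\cdot x}$ is an eigenvector of $T_\mu$ in the complexification of $W$, with eigenvalue $m_\mu(\theta)$. By Step~3, $m_\mu(\theta)\ne0$ for all $\mu\in\PP$. If $\operatorname{Im}\theta\ne0$, choose $c$ with $c\cdot\operatorname{Im}\theta=\pi$. Then $e^{\theta\cdot c}<0$, so $m_\mu(\theta)=0$ for some mixture $\mu$ of $\delta_0$ and $\delta_c$, a contradiction. Hence $W\subset\EE$.

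\emph{Step 5: the representation.} By Lemma~\ref{calc}, the inverse of $T_\mu=m_\mu(\partial)$ on $W$ is $(1/m_\mu)(\partial)$. So (\ref{conv}) gives $S_\mu=a(\mu)+(1/m_\mu)(\partial)\chi$. Since $\int S_\mu\,\mathrm d\nu=T_\nu S_\mu(0)$, equation (\ref{score}) becomes
\[
f(\mu,\nu)=\langle\chi,m_\nu/m_\mu\rangle+a(\mu)-a(\nu).
\]
Let $H=K_\nu-K_\mu$ and $h(\mu)=\langle\chi,K_\mu\rangle-a(\mu)$. As $\langle\chi,1\rangle=\chi(0)=0$,
\[
f(\mu,\nu)=\langle\chi,e^H-1-H\rangle+h(\nu)-h(\mu).
\]
The gradient of $e^H-1-H$ vanishes at $0$. We may therefore replace $\chi$ in the first term by $\psi(x)=\chi(x)-\nabla\chi(0)\cdot x$, which lies in $\EE_0$. This proves (\ref{rep}).

\emph{Step 6: the remaining assertions.} We have $G_\psi(\delta_x,\delta_y)=\psi(y-x)$. So the difference of two functions $\psi$ satisfying (\ref{rep}) is additive, hence linear, and hence zero because it lies in $\EE_0$. This proves (a).

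By (\ref{shift}), $\chi(\cdot+c)-\chi\in V$ for all $c$, so the first derivatives of $\chi$ lie in $V$. Since $V$ contains $1$ and is closed under differentiation, $V_\psi\subset V$. Now (b) follows from Step~2, (\ref{dim}) and (\ref{defs}).

For (c), let $\nu_s=(1-s)\mu+s\nu$ and $\tilde h=h-\nabla g(0)\cdot\Phi$. By Proposition~\ref{factor}, $G_\psi(\nu_s,\nu_{s+\varepsilon})=O(\varepsilon^2)$. Then (\ref{rep}) shows that $s\mapsto\tilde h(\nu_s)$ is continuous on $[0,1]$ and has derivative zero on $(0,1)$. So $\tilde h(\mu)=\tilde h(\nu)$.
\end{proof}

\begin{example}
Theorem~\ref{main} is false for Borel $g$, even if (\ref{rep}) is required only for the pairs $\nu\ll\mu$ that occur in finite models. Let $d=1$, let $\kappa_j$ be the $j$th cumulant, and let
\[
w(\mu)=\int(x_1-x_2)^2(x_2-x_3)^2(x_3-x_1)^2\,\mu^{\otimes3}(\mathrm dx),
\]
which vanishes exactly when $\mu$ has at most two atoms. Put $\sigma=(\kappa_2,\kappa_3,w)$ and $\Phi=(\kappa_1,\sigma,\sigma\otimes\sigma)$, and let $\Delta$ denote the increment from $\mu$ to $\nu$. If $\Delta\sigma\ne0$, we can recover $\sigma(\mu)$ from $\Delta\sigma$ and $\Delta(\sigma\otimes\sigma)$. So there is a Borel $g$ with
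\[
g(\Delta\Phi)=1_{\{w(\mu)=0,\ \Delta\sigma\ne0\}}\,\Delta\kappa_1.
\]
If $w(\mu)=0$, $\nu\ll\mu$ and $\Delta\sigma=0$, then $\nu=\mu$. Hence $g(\Delta\Phi)=1_{\{w(\mu)=0\}}\Delta\kappa_1$ for $\nu\ll\mu$, and all three terms of (\ref{AP}) vanish. However, $S_\mu(1)-S_\mu(0)=1_{\{w(\mu)=0\}}$ for $\mu\in\PP(\{0,1,2\})$ charging $0$ and $1$, whereas (\ref{rep}) would make this continuous in $\mu$.
\end{example}

\section{The aggregation property without equivariance}
Here the state is an arbitrary function of a finite-dimensional martingale, as in \cite{AR1}. If its range is open and connected, we can do without both equivariance and continuity.

By an \emph{algebra} we mean a finite-dimensional commutative associative real algebra $\A$, not necessarily with a unit. Exponentials are computed after adjoining a unit, so that $e^a-1\in\A$. A symmetric bilinear form $\beta$ on $\A$ is \emph{invariant} if $\beta(ab,c)=\beta(a,bc)$. Matrix exponentials appear as particular solutions in \cite[Corollary~2]{AR2}. The passage from a commutative group with an open orbit to an algebra, used below, is familiar from Hassett and Tschinkel~\cite{HT}.

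\begin{theorem}\label{alg}
Let $U\subset\R^N$ be nonempty, open and convex. Let $\Psi:U\to\R^k$ be any map whose range $D$ is open and connected, and let $g$ be a Borel function on $D-D$. The following are equivalent.
\begin{enumerate}
\item[(i)] The identity (\ref{AP}) holds with $\X=\Psi(M)$ for every $U$-valued martingale $M$ on a finite probability space.
\item[(ii)] There are an algebra $\A$ with an invariant form $\beta$, a linear surjection $L:\R^k\to\A$ and a linear form $\ell$ on $\R^k$ such that $e^{L\Psi}$ is affine on $U$ and
\begin{equation}\label{series}
g(x)=\ell(x)+\sum_{j=2}^\infty\frac{\beta((Lx)^{j-1},Lx)}{j!},\qquad x\in D-D.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (ii). By invariance, $\beta(a_1\cdots a_i,a_{i+1}\cdots a_j)$ is symmetric in $a_1,\dots,a_j$ and does not depend on $i\in\{1,\dots,j-1\}$. So the binomial theorem shows that the series (\ref{series}) satisfies
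\[
g(x+y)-g(x)-g(y)=\beta(e^{Lx}-1,e^{Ly}-1).
\]
Take $x=\X_t-\X_s$ and $y=\X_u-\X_t$. Since $e^{L\X}$ is a martingale, $E[e^{Ly}|\F_t]=1$, and (i) follows.

Assume (i). Let $W$ be the space of functions on $D$ spanned by $1$ and all $g(\cdot-y)-g(\cdot-y')$ with $y,y'\in D$. By Lemma~\ref{affine}, $w\circ\Psi$ is affine for every $w\in W$. In particular $\dim W\le N+1$.

\emph{Step 1: smoothness.} The functions $g(\cdot-y)$, $y\in D$, span a finite-dimensional space $W'$. Choose a basis $u_i=g(\cdot-y_i)$ and write
\[
g(x-y)=\sum_iu_i(x)v_i(y),\qquad x,y\in D.
\]
Evaluating at points $x_j$ with $\det(u_i(x_j))\ne0$ shows that each $v_i$ is a linear combination of the functions $g(x_j-\cdot)$, and so is Borel. Given $x,y\in D$, there is a set $Z$ of positive measure, with $x+Z$ and $y+Z$ contained in $D$, such that all $u_i$ are bounded on $x+Z$ and all $v_i$ on $y+Z$. Then $g$ is bounded on $x-y+(Z-Z)$, which is a neighbourhood of $x-y$ by Steinhaus' theorem. So $g$ and the $v_i$ are locally bounded.

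For $\zeta\in C_c^\infty(D)$, the function $\int g(\cdot-y)\zeta(y)\,\mathrm dy=\sum_iu_i\int v_i\zeta$ is smooth. Hence, if a linear form $\lambda$ on $W'$ vanishes on $W'\cap C^\infty(D)$, then $\sum_i\lambda(u_i)v_i=0$ almost everywhere. Using a basis of such forms, we see that $g(\cdot-y)$ is smooth on $D$ for almost every $y\in D$. For these $y$ the sets $D-y$ cover $D-D$, so $g$ is smooth.

\emph{Step 2: the algebra.} Differentiating the $W$-valued map $y\mapsto g(\cdot-y)-g(\cdot-y')$ gives
\begin{equation}\label{inW}
(\partial^\alpha g)(\cdot-y)\in W,\qquad|\alpha|\ge1,\ y\in D.
\end{equation}
So $W$ is closed under differentiation. Let $Lv$ be the directional derivative $\partial_v$ acting on $W$, and let $\A$ be the span of the products of one or more of these commuting operators.

Let $\mathrm{ev}_x\in W^*$ be evaluation at $x$, and fix $x_0\in D$. Since $\partial_v\mathrm{ev}_x=\mathrm{ev}_x\circ Lv$ and $D$ is connected,
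\begin{equation}\label{ev}
\mathrm{ev}_x=\mathrm{ev}_{x_0}\circ e^{L(x-x_0)},\qquad x\in D.
\end{equation}
The linear map $a\mapsto\mathrm{ev}_{x_0}\circ a$ is injective on $\R I+\A$. Indeed, if $\mathrm{ev}_{x_0}\circ a=0$, then (\ref{ev}) and commutativity give $\mathrm{ev}_x\circ a=0$ for all $x$. Since $\xi\mapsto\mathrm{ev}_{\Psi(\xi)}$ is affine, it follows that $e^{L\Psi}$ is affine.

The set $\{e^{Lx}:x\in D\}\subset I+\A$ is thus an affine image of $U$, and so it is open in its affine hull. The direction space of this hull contains all derivatives of $x\mapsto e^{Lx}$ at $x_0$ of order at least one, and these span $e^{Lx_0}\A=\A$. So the set is open in $I+\A$. By Sard's theorem, the differential of $x\mapsto e^{Lx}$ maps onto $\A$ at some $x$. This means that $e^{Lx}L(\R^k)=\A$, and therefore $L(\R^k)=\A$.

\emph{Step 3: the form.} Let $w_v=(\partial_vg)(\cdot-x_0)$, which lies in $W$ by (\ref{inW}). Then
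\begin{equation}\label{der}
\partial_{v_1}\cdots\partial_{v_j}\partial_vg(0)=(Lv_1\cdots Lv_j\,w_v)(x_0).
\end{equation}
By the case $j=1$ and symmetry, $\partial_{v_1}\partial_vg(0)$ depends only on $Lv_1$ and $Lv$. It therefore defines a symmetric bilinear form $\beta$ on $\A$, with $\beta(a,Lv)=(aw_v)(x_0)$ for all $a\in\A$. The right side of (\ref{der}) now equals $\beta(Lv_1\cdots Lv_j,Lv)$, and the case $j=2$ shows that $\beta$ is invariant. As $g(0)=0$, the everywhere convergent series (\ref{series}) with $\ell(x)=\nabla g(0)\cdot x$ is the Taylor series of $g$ at $0$. Finally, (\ref{inW}) and (\ref{ev}) show that $g$ is analytic on the connected open set $D-D$, so (\ref{series}) holds there.
\end{proof}

\begin{example}
Take $\A=z\R[z]/(z^{n+1})$ and $Lx=\sum_{i=1}^nx_iz^i/i!$, and let $\beta(a,b)$ be the $(n+1)$-th derivative at $0$ of the product of polynomial representatives of $a$ and $b$. Then (\ref{series}) with $\ell=0$ is the polynomial $g_n$ of (\ref{FM}).
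\end{example}

\begin{example}
Neither equivariance in Theorem~\ref{main} nor openness in Theorem~\ref{alg} can be omitted. Let $b$ be the mean of $\mu$, and take the state $(b,e^b)$ and the smooth function $g(u,v)=uv/(e^u-1)$. A move from $b$ to $b'$ contributes $e^b(b'-b)$, so the pair is aggregating. The sum of the contributions of this move and its reverse is $-(b'-b)(e^{b'}-e^b)$. It changes under a common shift, which rules out (\ref{rep}). Also, $D-D$ contains an open quadrant, on which $g$ is not the restriction of an entire function on $\mathbb C^2$. This rules out (\ref{series}).
\end{example}

\section{Application to the uniqueness of the realized cumulants}
We first ask which characteristics of a law have a realized counterpart. Let $\Phi$ be an equivariant state that is differentiable along segments, and let $g$ be continuous with $g(y)=o(|y|)$ as $y\to0$. We say that $(\Phi,g)$ \emph{realizes} $a:\PP\to\R$ if it is aggregating and
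\[
a(\mu)=\int g(\Phi(\delta_x)-\Phi(\mu))\,\mu(\mathrm dx),\qquad\mu\in\PP.
\]
The right side is the mean of the statistic when $\F_0$ is trivial and $X$ is $\F_T$-measurable with law $\mu$. The condition $g(y)=o(|y|)$ excludes the tautological choice $\Phi=a$, $g(y)=-y$.

\begin{theorem}\label{realize}
A functional $a$ can be realized if and only if $a=\kappa_\psi$ for some $\psi\in\EE_0$. In that case $\psi$ is unique, every realizing pair satisfies $g(\Phi(\nu)-\Phi(\mu))=G_\psi(\mu,\nu)$, and the smallest possible $k$ is $r(\psi)$. In particular:
\begin{enumerate}
\item[(a)] For $d=1$, the statistic (\ref{FM}) is the only one realizing the $(n+1)$-th cumulant, and the smallest possible $k$ is $n$.
\item[(b)] For $d\ge2$, the smallest possible $k$ for the joint cumulant of the $d$ coordinates is $2^d-2$.
\item[(c)] For $d=1$, no central moment of order $n\ge4$ can be realized.
\end{enumerate}
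\end{theorem}
\begin{proof}
If $(\Phi,g)$ realizes $a$, then (\ref{rep}) holds with constant $h$ by Theorem~\ref{main}(c), and $a=\kappa_\psi$ by Theorem~\ref{direct}. Conversely, $(\Phi_\psi,g_\psi)$ realizes $\kappa_\psi$. The functional determines $\psi$, because
\begin{equation}\label{recover}
\frac{\mathrm d}{\mathrm d\varepsilon}\kappa_\psi((1-\varepsilon)\delta_0+\varepsilon\delta_x)\Big|_{\varepsilon=0}=\langle\psi,e^{z\cdot x}-1\rangle=\psi(x).
\end{equation}
The smallest $k$ is given by Theorem~\ref{main}(b). Assertions (a) and (b) follow from $r(x^{n+1})=n$ and $r(x_1\cdots x_d)=2^d-2$.

If the $n$th central moment were $\kappa_\psi$, then (\ref{recover}) would give $\psi(x)=x^n$, so it would equal the $n$th cumulant. For the law $(1-\varepsilon)\delta_0+\varepsilon\delta_1$ and $n\ge4$, these two quantities are $\varepsilon-n\varepsilon^2+O(\varepsilon^3)$ and $\varepsilon-(2^{n-1}-1)\varepsilon^2+O(\varepsilon^3)$. They differ, which proves (c).
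\end{proof}

Finally we fix the state of \cite{FM}, in any dimension, and allow every Borel function. Let $\Phi_n(\mu)=(\partial^\alpha K_\mu(0))_{1\le|\alpha|\le n}\in\R^k$. For $y\in\R^k$ put
\[
p_y(z)=\sum_{1\le|\alpha|\le n}y_\alpha\frac{z^\alpha}{\alpha!},\qquad b_\gamma(y)=\partial^\gamma(e^{p_y}-1-p_y)(0).
\]

\begin{theorem}\label{borel}
Let $n\ge1$ and let $g:\R^k\to\R$ be Borel. Then $(\Phi_n,g)$ is aggregating if and only if $g$ is a linear combination of the coordinates $y_\alpha$ and the polynomials $b_\gamma$ with $2\le|\gamma|\le n+1$. For $d=1$, these functions are $y_1,\dots,y_n$ and $g_1,\dots,g_n$.
\end{theorem}
\begin{proof}
For these $\gamma$ we have $G_{x^\gamma}(\mu,\nu)=b_\gamma(\Phi_n(\nu)-\Phi_n(\mu))$, so sufficiency follows from Theorem~\ref{direct}.

For necessity, consider the convex set of moment vectors $(\int x^\alpha\mathrm d\mu)_{1\le|\alpha|\le n}$, $\mu\in\PP$. Its interior $U$ is nonempty, since the monomials, including $1$, are linearly independent. The map $\Psi$ from moments to cumulants is a homeomorphism of $\R^k$. So $D=\Psi(U)$ is connected and is the interior of $\Phi_n(\PP)$. Cumulants add under convolution, so $D+D\subset D$. Thus $D-D$ is an open subgroup of $\R^k$ and must be all of $\R^k$; compare \cite{C}. Every $U$-valued martingale $M$ on a finite space is a conditional moment process, as we see by drawing $X$ from a law in $\PP$ with moment vector $M_T$. By Theorem~\ref{alg}, $g$ is therefore smooth on $\R^k$.

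Now Theorem~\ref{main} applies and gives (\ref{rep}) with $h=\nabla g(0)\cdot\Phi_n$. Let $\varphi\in V_\psi$. A finitely supported signed measure that annihilates the polynomials of degree at most $n$ is a multiple of a difference of two laws with the same value of $\Phi_n$. By Theorem~\ref{main}(b), it annihilates $\varphi$. Hence $\varphi$ is a polynomial of degree at most $n$, and so $\psi=\sum_{2\le|\gamma|\le n+1}c_\gamma x^\gamma$. Since $D-D=\R^k$, we conclude from (\ref{rep}) that $g(y)=\nabla g(0)\cdot y+\sum c_\gamma b_\gamma(y)$ for all $y$.
\end{proof}

\end{document}
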